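# Néron desingularization from finite jets: the sharp dimension bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\to R$ be a regular homomorphism, with $A$ essentially of finite type over a field of characteristic zero and $R$ excellent Henselian local. Let $v\colon B\to R$ be a map from a finite type $A$-algebra. We show that a Néron desingularization of $v$ can be computed from a finite jet of $v$ whenever the non-smooth locus of $B$ pulls back to a subset of $\operatorname{Spec}R$ of dimension at most one. The output depends on $v$ only through one integer. We show that dimension one cannot be replaced by dimension two. For one-dimensional local rings in characteristic zero, Henselian or not, we construct a single smooth algebra through which all maps $v$ factor.

## 1. Introduction

Let $A$ be a Noetherian ring and $B$ a finite type $A$-algebra. Fix an ideal $H=(h_1,\dots,h_s)\subset B$ such that every $B_{h_j}$ is smooth over $A$. The usual choice is the ideal $H_{B/A}$ of the non-smooth locus.

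Popescu's General Néron Desingularization [P1] says that if $A\to R$ is a regular homomorphism of Noetherian rings, then every $A$-map $v\colon B\to R$ factors through a smooth $A$-algebra $C$. The constructive problem is to compute $B\to C$ when $R$ is local and only finite jets $v\bmod \mathfrak m_R^N$ are available.

### Known results

* Pfister and Popescu [PP1], extending [AP], give an algorithm for one-dimensional local rings with $\mathfrak m_AR=\mathfrak m_R$ and compatible infinite coefficient fields. It needs a sufficiently long jet of $v$ and the hypothesis

  $(**)$ $\quad v(H_{B/A})$ is contained in no minimal prime of $R$.

  Khalid, Pfister and Popescu [KhPP] give a uniform version, in which one algebra serves all maps with a given long jet.

* Kosar, Pfister and Popescu [KoPP], extending [PP2], allow any dimension. They assume that $R$ is Henselian, $\mathfrak m_AR=\mathfrak m_R$, and $\dim R/v(H_{B/A})R=0$. Their uniform version concerns Cohen–Macaulay rings and maps with a given long jet.

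* Popescu [P2, Remark 7] points out that this method needs more than a finite jet once $R/v(H_{B/A})R$ is not Artinian, already for $R=\mathbb Q[[x_1,x_2]]$. He treats a special two-dimensional case, where a component of this locus lies over a height one prime of $A$ [P2, Proposition 10].

These are the strongest constructive results I know of.

### New results

For $v\colon B\to R$ with $R$ Noetherian local, put
$$\lambda(v)=\inf_{t\in\mathfrak m_R}\ \operatorname{length}R/(v(H),t).$$
This is finite exactly when $\dim R/v(H)R\le1$. In a local ring of length at most $c$, the $c$-th power of the maximal ideal is zero. Nakayama's lemma therefore gives
$$\operatorname{length}R/(v(H),t)\le c\iff \operatorname{length}R/(v(H),t,\mathfrak m_R^{c+1})\le c. \tag{1}$$
So the condition $\lambda(v)\le c$ depends only on $v\bmod\mathfrak m_R^{c+1}$.

A *cover* for a class of $A$-maps $v\colon B\to R$ is a smooth $A$-algebra $C$, with an $A$-map $B\to C$, through which every map in the class factors. The target $R$ may vary. Every cover can be made standard smooth in the sense of [PP1] (see Lemma 1).

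**Theorem A.** *Let $A$ be essentially of finite type over a field of characteristic zero, and let $c\ge1$. There is a cover for the class of all $v\colon B\to R$ such that $R$ is excellent Henselian local, $A\to R$ is regular, and $\lambda(v)\le c$. It can be computed from $A,B,H,c$.*

There is no condition on the dimension or the singularities of $A$ and $R$. The curve defined by $v(H)R$ may be transcendental over $A$ and may move with $v$. If $\dim R=2$, hypothesis $(**)$ alone makes $\lambda(v)$ finite for $H=H_{B/A}$. This includes the case singled out in [P2, Remark 7].

**Theorem B.** *Let $(A,\mathfrak m)$ be Noetherian local, and let $\mathfrak a\subset\mathfrak m$ be an ideal with $\dim A/\mathfrak a\le1$. Assume that for each prime $\mathfrak p\supset\mathfrak a$ other than $\mathfrak m$, the domain $A/\mathfrak p$ has characteristic zero and finite normalization. Then there is a cover for the class of all $v\colon B\to R$ such that $R$ is Noetherian local, $A\to R$ is regular, $\mathfrak mR=\mathfrak m_R$, and $\mathfrak aR\subset v(H)R$. It can be computed if $A=(k[x]/J)_{(x)}$ with $\operatorname{char}k=0$.*

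Two cases compare directly with earlier work.

* Take $\dim A=1$ and $\mathfrak a=0$. In characteristic zero, the main theorem of [PP1] then holds with one computable algebra for all $R$ and all $v$. Neither $(**)$ nor any jet of $v$ is needed. For a discrete valuation ring $A$, this follows from resolution of singularities and Néron's smoothening [BLR, §3.1]. Here $A$ may be singular or non-reduced.
* Take $\mathfrak a=\mathfrak m^c$. The assumption on primes is vacuous, so this case holds in every characteristic. It removes the Henselian, Cohen–Macaulay and fixed-jet hypotheses from the uniform factorization statements of [KhPP, KoPP].

The dimension bound in Theorem A is optimal.

**Theorem C.** *Let $n\ge2$, $A=\mathbb C[x_1,\dots,x_n]_{(x)}$, $R=\hat A$, and*
$$B=A[Y_0,\dots,Y_3,Z_3,\dots,Z_n]\Big/\Big(Y_0^4+Y_1^4+Y_2^4+Y_3^4-\sum_{i=3}^n x_iZ_i\Big).$$
*Let $v_0\colon B\to R$ send all $Y_i$ and $Z_i$ to $0$, so that $\dim R/v_0(H_{B/A})R=2$. For every $N$, the class of maps $v\equiv v_0\pmod{\mathfrak m_R^N}$ has no cover. This remains true if one keeps only those $v$ for which $v(H_{B/A})R$ is $\mathfrak m_R$-primary.*

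Thus no procedure that reads only finitely many coefficients of its input, and is always correct when it halts, can halt on $v_0$. Theorem C also shows that the dependence on $c$ in Theorem A is unavoidable.

### Results used

Besides standard commutative algebra, we use the following.

1. An integral affine variety in characteristic zero has a nonzero ideal with smooth blow-up. A nonzero ideal on a smooth variety becomes invertible after blow-ups in smooth centres lying over its zero set [Hi]. Both statements are algorithmic [BM].
2. A finite polynomial system over an excellent Henselian local ring is solvable if it is solvable in the completion [P1].
3. Let $A\supset\mathbb Q$, and let $A[X]\to B$ be a free graded-commutative dg resolution. Then $\Omega_{A[X]/A}\otimes_{A[X]}B$ represents the cotangent complex $L_{B/A}$ [Q, §9].
4. A complex projective K3 surface contains integral rational curves of unbounded degree [CGL, Theorem A].

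## 2. Three lemmas

If finitely many classes have covers, then the product of these covers is a cover for their union.

Call a $D$-algebra *elementary* if it is $(D[Z]/(g_1,\dots,g_r))_u$, where $u$ is a multiple of an $r\times r$ minor of $\partial g/\partial Z$. Elementary algebras are smooth, and smooth algebras are Zariski locally elementary. An elementary algebra over a quotient of $D$ lifts to one over $D$.

Lemma 1 is Elkik's reduction [E]. Lemma 2 is a form of the lifting argument in [PP1, Steps 7–8] and [KoPP, Proposition 3]. We include the proofs because we need the constructions to be independent of $v$ and $R$.

**Lemma 1.** *Let $\Lambda$ be Noetherian, $d\in\Lambda$, and $B$ a finite type $\Lambda$-algebra with $B_d$ smooth. There are $\Lambda$-maps $B\to B_1\to B$ with composite the identity, a presentation $B_1=\Lambda[Y]/I$, a power $\pi=d^a$ with $a\ge1$, a vector $f\in I^r$, a polynomial $p$, and a polynomial matrix $G$ such that*
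$$p\equiv\pi\pmod I,\qquad (\partial f/\partial Y)\,G\equiv\pi\,\mathrm{Id}_r\pmod I,\qquad pI\subset(f).$$

*Proof.* Write $B$ as a polynomial ring modulo an ideal $I_0$, and set $B_1=\operatorname{Sym}_B(I_0/I_0^2)$. The conormal sequence of $B_d$ splits. Hence $(B_1)_d$ is smooth with free module of differentials.

For any presentation of $B_1$, the module $(I/I^2)_d$ is therefore stably free. It becomes free after we adjoin variables and add them to $I$. Choose $f\in I^r$ giving a basis.

The split conormal sequence gives a right inverse of $\partial f/\partial Y$ over $(B_1)_d$. Since $I_d=(f)_d+I_d^2$, some element of $1+I_d$ annihilates $(I/(f))_d$. Now clear denominators. ∎

For $d=1$, the algebra $B_1$ is standard smooth. Since it retracts onto $B$, any cover can be replaced by a standard smooth one.

Call $d$ *stable* in a ring $D$ if $\operatorname{Ann}_D(d)=\operatorname{Ann}_D(d^2)$. Then $\operatorname{Ann}_D(d^j)\cap dD=0$ for all $j$. Stability passes to flat algebras.

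**Lemma 2.** *With $\Lambda,d,B$ as in Lemma 1, there is $N\ge1$ with the following property. Let $D$ be a $\Lambda$-algebra in which $d$ is stable, and let $\varphi\colon B\to D/d^ND$ be a $\Lambda$-map. Then there are an elementary $D$-algebra $C$ and a $\Lambda$-map $B\to C$ such that the following holds.*

*If $R$ is a local $D$-algebra, $d\in\mathfrak m_R$ is stable in $R$, and the $\Lambda$-map $v\colon B\to R$ is induced by $\varphi$ modulo $d^N$, then $v$ factors through a $D$-map $C\to R$.*

*Proof.* Using the retraction, replace $B$ by $B_1$. Put $N=3a$. Lift $\varphi(Y)$ to a vector $y$ over $D$, so that $I(y)\subset\pi^3D$. Put $\mathcal J=(\partial f/\partial Y)(y)$. We can write
$$f(y)=\pi^3b,\qquad \mathcal JG(y)=\pi\Theta,\qquad \Theta\equiv\mathrm{Id}\pmod\pi.$$
Take vectors of variables $T,W$ and set $z=y+\pi G(y)T+\pi^2W$. Taylor's formula gives
$$f(z)=\pi^2g,\qquad g=\pi b+\Theta T+\mathcal JW+(\text{terms in }(T,W)^2).$$
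It also gives $p(z)=\pi u_1$ with $u_1\in1+(\pi,T,W)$. The element $u_2=\det(\partial g/\partial T)$ lies in $1+(\pi,T,W)$ as well. Put
$$C=(D[T,W]/(g))_{u_1u_2}.$$
In $C$ we have $\pi I(z)=0$, because $pI\subset(f)$. We also have $I(z)\subset\pi C$. Stability gives $I(z)=0$, so $Y\mapsto z$ defines $B\to C$.

Given $v$, write $v(Y)=y+\pi^3w$. Substitute $T=0$ and $W=\pi w$. Then $z$ becomes $v(Y)$. The entries of $g$ become elements of $\pi R$ killed by $\pi^2$, so they vanish. Finally, $u_1$ and $u_2$ become units. ∎

The next lemma combines resolution with Jouanolou's trick. Fields count as principal ideal domains.

**Lemma 3.** *Let $\Lambda$ be Noetherian and $d\in\Lambda$. Suppose $\Lambda_d$ is a finite product of fields of characteristic zero. For every finite type $\Lambda$-algebra $B$, there is a finite type $B$-algebra $\tilde B$ such that $\tilde B_d$ is smooth over $\Lambda$ and every map $B\to O$ to a principal ideal domain in which $d\ne0$ extends to $\tilde B$.*

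*Proof.* Use Noetherian induction on the quotients of $B$. A map to $O$ kills a minimal prime. So we may assume that $B$ is a domain in which $d\neq0$.

Choose $b_0,\dots,b_l\in B$ generating a nonzero ideal of $B_d$ with smooth blow-up. Maps killing every $b_i$ are handled by induction. For the other maps, put
$$\mathcal R=B[b_0T,\dots,b_lT]\subset B[T],\qquad B'=\mathcal R[\eta_0,\dots,\eta_l]\Big/\Big(\sum_i(b_iT)\eta_i-1\Big).$$
Then $\operatorname{Spec}B'$ is an affine space bundle over a $\mathbb G_m$-torsor over $\operatorname{Proj}\mathcal R$. Hence $B'_d$ is smooth.

If $(b_0,\dots,b_l)O=\tau O\ne0$, the substitution $T\mapsto1/\tau$ maps $\mathcal R$ into $O$. The elements $b_i/\tau$ generate the unit ideal, so this map extends to $B'$. Take for $\tilde B$ the product of $B'$ and the algebra given by induction. ∎

## 3. Regular target rings

**Proposition 4.** *Let $k$ be a field of characteristic zero, and let $B,H$ be as in the introduction with $A=k$. For each $c\ge1$, there is a cover for the class of $k$-maps $v\colon B\to S$ with $S$ complete regular local and $\lambda(v)\le c$.*

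The idea is to enclose the curve defined by $v(H)$ in a complete intersection that is finite over $K[[t]]$. The restriction of $v$ to a thickening of this complete intersection is an arc on a fixed scheme of finite type. We resolve that scheme and lift back. This use of Weierstrass polynomials comes from Artin [Ar]; compare also Drinfeld [D].

*Proof.* Put $\mathfrak h=v(H)S$. If $\mathfrak h=S$, then $v$ factors through some $B_{h_j}$. Otherwise $\mathfrak m_S$ is generated by the $v(h_j)$, an element $t$ attaining $\lambda(v)$, and at most $c-1$ further elements. So $\dim S\le s+c$.

It therefore suffices to treat one dimension at a time. Dimension zero is covered by Lemma 3 with $\Lambda=k$ and $d=1$. Fix $\dim S=n+1$, and assume $\mathfrak h\ne S$.

**Step 1: preparing $v$.** Choose a coefficient field $K\supset k$ of $S$. We may assume $t\notin\mathfrak m_S^2$. Indeed, suppose $t\in\mathfrak m_S^2$, and take $z\in\mathfrak m_S\setminus\mathfrak m_S^2$. For all but finitely many $\alpha\in K$, multiplication by $t+\alpha z$ on $S/(\mathfrak h+\mathfrak m_S^{c+1})$ has rank at least that of multiplication by $t$. By (1), we may replace $t$ by $t+\alpha z$ with $\alpha\neq0$.

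Thus $S=V[[x_1,\dots,x_n]]$ with $V=K[[t]]$. Let $e=\dim_K S/(\mathfrak h,t)\le c$. By completeness, $S/\mathfrak h$ is generated over $V$ by $e$ elements lifting a basis of $S/(\mathfrak h,t)$.

Represent multiplication by $x_i$ by a matrix on these generators. It is nilpotent modulo $t$. Multiply its characteristic polynomial by $x_i^{c-e}$. By Cayley–Hamilton, we obtain a monic polynomial of degree $c$,
$$q_i^v\in V[x_i]\cap\mathfrak h,\qquad q_i^v\equiv x_i^c\pmod t.$$
The elements $t,q_1^v,\dots,q_n^v$ form a system of parameters of $S$. Hence $q_1^v,\dots,q_n^v$ is a regular sequence.

**Step 2: a construction independent of $v$.** Put
$$\Lambda=k[a,x],\qquad q_i=x_i^c+\sum_{l<c}a_{il}x_i^l\quad(1\le i\le n),$$
where the $a_{il}$ are variables. Put
$$B'=(\Lambda\otimes_kB)[U_{ij}]\Big/\Big(q_i-\sum_jh_jU_{ij}\ :\ 1\le i\le n\Big).$$
Each $B'_{h_j}$ is a polynomial ring over $\Lambda\otimes_kB_{h_j}$. Since $q_i\in HB'$, each $B'_{q_i}$ is smooth over $\Lambda$. Let $N_i$ be given by Lemma 2 for $(\Lambda,q_i,B')$, and set $Q_i=q_i^{N_i}$.

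The ring $\Lambda/(Q_1,\dots,Q_n)$ is finite free over $k[a]$. Expanding the equations of $B'$ in its monomial basis shows that the functor
$$T\longmapsto\operatorname{Hom}_\Lambda\big(B',\,T[x]/(Q_1,\dots,Q_n)\big)$$
on $k[a]$-algebras is represented by a finite type algebra $M$.

Apply Lemma 3 to $M$ over $k$, with $d=1$. We obtain $M\to\tilde M$ with $\tilde M$ smooth over $k$. Put $D_n=\tilde M[x]$. This is a $\Lambda$-algebra, smooth over $k$, and it carries a tautological $\Lambda$-map
$$\varphi_n\colon B'\to D_n/(Q_1,\dots,Q_n).$$

**Step 3: factoring $v$ modulo the $Q_i$.** Make $S$ a $\Lambda$-algebra by sending the $a_{il}$ to the coefficients of $q_i^v$. Since $q_i^v\in\mathfrak h$, the map $v$ extends to a $\Lambda$-map $v'\colon B'\to S$.

The ring $V[x]/(Q_1,\dots,Q_n)$ is finite over $V$ and local with maximal ideal $(t,x)$. It is therefore complete, and equals $S/(Q_1,\dots,Q_n)$. So $v'$ determines a $k[a]$-map $M\to V$, which extends to $\tilde M$. This gives a $\Lambda$-map $D_n\to S$ under which $\varphi_n$ induces $v'$ modulo $(Q_1,\dots,Q_n)$.

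**Step 4: removing the $Q_i$.** By descending induction, we construct smooth $D_n$-algebras $D_i$ and $\Lambda$-maps
$$\varphi_i\colon B'\to D_i/(Q_1,\dots,Q_i).$$
They will be independent of $v$. For every $v$, there will be a $\Lambda$-map $D_i\to S$ under which $\varphi_i$ induces $v'$ modulo $(Q_1,\dots,Q_i)$.

Given $D_i$ with $i\ge1$, let a bar denote reduction modulo $(Q_1,\dots,Q_{i-1})$. The polynomial $q_i$ is monic in a variable that does not occur in $Q_1,\dots,Q_{i-1}$. So it is a nonzerodivisor in $\bar D_n$, and by flatness in $\bar D_i$. By Step 1, it is a nonzerodivisor in $\bar S$ and lies in the maximal ideal.

Lemma 2 gives an elementary $\bar D_i$-algebra $\bar C$ and a map $\varphi_{i-1}\colon B'\to\bar C$, through which every $\bar v'$ factors by a $\bar D_i$-map $\bar C\to\bar S$. Lift $\bar C$ to an elementary $D_i$-algebra $D_{i-1}$. Since $D_{i-1}$ is smooth over $D_i$ and $S$ is complete, $\bar C\to\bar S$ lifts to a $D_i$-map $D_{i-1}\to S$. This completes the induction.

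The composite $B\to B'\to D_0$ is the required cover. ∎

## 4. Singular base rings and the proof of Theorem A

The preceding proof uses regular sequences, which need not be available in a singular $R$. The next proposition moves the problem to a regular base without changing the pulled-back locus. It is an explicit form of derived Weil restriction along $P\to P/J$.

**Proposition 5.** *Let $k$ have characteristic zero, $P=k[z_1,\dots,z_m]$ with $m\ge1$, and $A=P/J$. Given $B$ and $H$, there are a finite type $P$-algebra $B'$ and an $A$-map $\rho\colon B\to B'/JB'$ with the following properties.*

*(a) If $S$ is flat over $P$, every $A$-map $B\to S/JS$ has the form $(v'\bmod J)\circ\rho$ for a $P$-map $v'\colon B'\to S$.*

*(b) If $g\in J$, or if $g\in B'$ lifts some $\rho(h_j)$, then $B'_g$ is smooth over $P$.*

*Proof.* All dg algebras below are graded-commutative and non-negatively graded, with differential $\partial$ of degree $-1$.

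Take a Tate resolution $\tilde F\to A$ over $P$, with $\tilde F_0=P$ and every $\tilde F_i$ finite free. Put
$$F=\tilde F/(\tilde F_{>m}+\partial\tilde F_{m+1}).$$
This is a quotient by a dg ideal, and $F\to A$ is still a quasi-isomorphism. Since $P$ has global dimension $m$, the module $F_m$ is projective. Thus $F$ is finite projective over $P$.

By successively killing cycles, choose a resolution $E=F[X]\to B$. Here $X$ is a set of free graded variables, finite in each degree $\ge0$. Consider the functor
$$T\longmapsto\{\text{dg }F\text{-algebra maps }E\to F\otimes_PT\}$$
on $P$-algebras. Such a map $\phi$ consists of elements $\phi(X_\alpha)\in F_{|X_\alpha|}\otimes T$ satisfying $\partial\phi(X_\alpha)=\phi(\partial X_\alpha)$. Only variables of degree $\le m$ give unknowns, and only those of degree $\le m+1$ give equations. So a finite type $P$-algebra $B'$ represents the functor. Applying $H_0$ to the universal map gives $\rho$.

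(a) By flatness, $F\otimes S\to S/JS$ is a surjective quasi-isomorphism. We lift $E\to B\to S/JS$ along it by induction on the degree of the variables. The values in degree zero are lifted arbitrarily. For a variable of positive degree, $\phi(\partial X_\alpha)$ is already defined and is a cycle mapping to zero in $S/JS$. Hence it is a boundary, and we choose $\phi(X_\alpha)$ accordingly.

(b) We check formal smoothness. Let $T'\to T$ be a surjection of $P$-algebras with square-zero kernel $\mathfrak n$. Let $\phi\colon E\to F\otimes T$ correspond to a map $B'_g\to T$. The kernel $\mathcal M=F\otimes\mathfrak n$ of $F\otimes T'\to F\otimes T$ is a dg $E$-module through $\phi$.

Lift the values of the variables to get a graded $F$-algebra map $\phi'\colon E\to F\otimes T'$. Then
$$\theta=\partial\phi'-\phi'\partial$$
is a derivation $E\to\mathcal M$ of degree $-1$, and $\partial\theta+\theta\partial=0$. If $\theta=\partial\eta-\eta\partial$ for an $F$-derivation $\eta$ of degree zero, then $\phi'-\eta$ is a dg lift of $\phi$. It therefore suffices to prove
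$$H_{-1}\operatorname{Der}_F(E,\mathcal M)=0. \tag{2}$$

The dg module $\Omega_{E/F}$ is semi-free. Hence $\operatorname{Der}_F(E,-)$ is exact and preserves quasi-isomorphisms. Since $\mathcal M$ lies in degrees $0,\dots,m$, its truncations reduce (2) to the same statement for each $\mathcal N=H_i(\mathcal M)$, placed in degree $i\ge0$.

Each $\mathcal N$ is a module over $H_0(F\otimes T)=T/JT$, and $E$ acts through $B$. Moreover $E\otimes_FA=A[X]$ is a resolution of $B$ over $A$, because $E$ is semi-free over $F$. By Quillen's comparison, the group in question is
$$\operatorname{Ext}^{i+1}_B(L_{B/A},\mathcal N).$$
If $g\in J$, then $T/JT=0$ and $\mathcal N=0$. Otherwise $\mathcal N$ is a $B_{h_j}$-module. The group then equals $\operatorname{Ext}^{i+1}_{B_{h_j}}(\Omega_{B_{h_j}/A},\mathcal N)$, which vanishes by smoothness. ∎

**Proof of Theorem A.** Write $A=\Sigma^{-1}A_0$ and $B=\Sigma^{-1}B_0$, with $A_0$ of finite type over $k$ and $B_0$ of finite type over $A_0$. After multiplying the $h_j$ by elements of $\Sigma$, they come from $B_0$ and each $(B_0)_{h_j}$ is smooth over $A_0$. A cover over $A_0$ localizes to one over $A$. So we may assume $A=P/J$ as in Proposition 5.

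For a fixed $C$, factoring $v$ through $C$ amounts to solving a finite polynomial system in $R$. Completing $R$ preserves regularity over $A$ and the condition $\lambda(v)\le c$. By Artin approximation, it suffices to treat complete $R$.

Take $B'$ from Proposition 5. Let $H'\subset B'$ be generated by $J$ and lifts of the $\rho(h_j)$. By (b), Proposition 4 applies to $(B',H',c)$ over $k$. It gives $B'\to C'$ with $C'$ smooth over $k$. Write the open locus where $C'$ is smooth over $P$ as a finite union of principal opens $D(g_l)$. Put
$$C=\prod_l C'_{g_l}/JC'_{g_l}.$$
This is a smooth $A$-algebra, and $\rho$ gives $B\to C$. We show that it is a cover.

Given $v\colon B\to R$, let $\mathfrak p\subset P$ be the preimage of $\mathfrak m_R$. Write $\widehat{P_\mathfrak p}=\kappa[[w]]$, where $w$ is a regular system of parameters of $P_\mathfrak p$. Extend the image of $\kappa$ to a coefficient field $K$ of $R$. Choose elements of $R$ lifting a regular system of parameters of $R/\mathfrak pR$. Sending new variables $u$ to these elements defines a surjection
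$$S=K[[w,u]]\longrightarrow R,$$
and $S$ is flat over $P$. The induced surjection $S/JS\to R$ is an isomorphism modulo $\mathfrak p$. Since $R$ is flat over $A$, its kernel $\mathcal K$ satisfies $\mathcal K=\mathfrak p\mathcal K$. Thus $S/JS=R$.

By (a), $v$ lifts to $v'\colon B'\to S$. We have $S/v'(H')S=R/v(H)R$, so $\lambda(v')\le c$. Therefore $v'$ factors through $C'$.

Let $\mathfrak q\subset C'$ be the preimage of $\mathfrak m_S$. The elements $w$ are linearly independent in $\mathfrak m_S/\mathfrak m_S^2$. They are therefore part of a regular system of parameters of $C'_\mathfrak q$. So $P_\mathfrak p\to C'_\mathfrak q$ is flat with regular closed fibre. In characteristic zero, this means that $C'$ is smooth over $P$ at $\mathfrak q$. Hence some $g_l$ becomes a unit in $S$. Reducing modulo $J$ factors $v$ through $C$.

Computability is discussed in Section 7. ∎

## 5. Proof of Theorem B

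We make the dévissage of [St, Tags 07CM and 07F5] independent of $v$, and combine it with Lemma 3. A non-Noetherian form of that dévissage is due to Tang [T].

A *test algebra* for a Noetherian local ring $(A,\mathfrak m)$ is a Noetherian local ring $R$, regular over $A$, with $\mathfrak mR=\mathfrak m_R$. Say that $B$ is *covered* if the class of all its $A$-maps to test algebras has a cover. For an ideal $I\subset\mathfrak m$, the ring $R/IR$ is a test algebra for $A/I$.

**Lemma 6.** *Let $B=A[Y]/(f)$ and $I\subset\mathfrak m$. Suppose $B/IB$ is covered over $A/I$. Then there are a smooth $A$-algebra $D$ and a vector $y$ over $D$ with $f(y)\equiv0\pmod{ID}$ and the following property. For every map $v\colon B\to R$ to a test algebra, some $A$-map $\omega\colon D\to R$ satisfies $\omega(y)=v(Y)$.*

*Proof.* Since test algebras are local, we may take the cover to be a product of elementary algebras $((A/I)[Z]/(\bar g))_{\bar u}$. Write $I=(i_1,\dots,i_p)$. For each factor, choose an elementary lift $(g,u)$ and form the smooth algebra
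$$\Big(A[Z,U,W]\big/\big(g-\textstyle\sum_l i_lU_l\big)\Big)_u,$$
where $U_l,W_l$ are vectors of variables. Put $y=y_0+\sum_li_lW_l$, where $y_0$ has entries in $A[Z]_u$ and lifts the image of $Y$. Let $D$ be the product of these algebras.

Given $v$, choose a factor through which $v\bmod I$ factors, and lift the values of $Z$ to $R$. Then $u$ becomes a unit, while $g$ and $v(Y)-y_0$ vanish modulo $IR$. Choose the values of $U$ and $W$ accordingly. ∎

**Step 1: over a field, every $B$ is covered.** The test algebras are the separable field extensions. Use Noetherian induction, and replace $B$ by its quotient by the intersection of the kernels of all maps to test algebras. Then $B$ embeds in a product of separable extensions, so it is geometrically reduced. If $B\neq0$, there is $h\ne0$ with $B_h$ smooth. The product of $B_h$ and a cover of $B/(h)$ is a cover of $B$.

**Step 2: if $I$ is nilpotent and every finite type $A/I$-algebra is covered, then so is every finite type $A$-algebra.** We may assume $I^2=0$. Take $D,y$ from Lemma 6, and write
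$$f_j(y)=\sum_l i_lc_{jl},\qquad c_{jl}\in D.$$

Let $\sigma_1,\dots,\sigma_r\in A^p$ generate the relations among the $i_l$. Adjoin variables $Z_{j\mu}$ to $D$, and replace each vector $c_j$ by $c_j-\sum_\mu\sigma_\mu Z_{j\mu}$. The displayed identity persists. By flatness, the $\sigma_\mu$ also generate the relations over $R$. So every $\omega$ from Lemma 6 extends to a map that kills all the new $c_{jl}$.

Write $D=A[X]/\mathfrak d$, and lift the $c_{jl}$ to polynomials $\tilde c_{jl}$. Apply Lemma 6 to $A[X]/(\mathfrak d,\tilde c)$. We get a smooth algebra $C$ and a vector $x$ such that $\mathfrak d(x)$ and $\tilde c(x)$ lie in $IC$. For each $\omega$, we also get $\omega'\colon C\to R$ with $\omega'(x)=\omega(X)$.

Since $D$ is smooth, the map $A[X]/\mathfrak d^2\to D$ has a section. Since $I^2=0$, we may compose this section with $X\mapsto x$. Call the result $\psi\colon D\to C$. It agrees with $X\mapsto x$ modulo the ideal $\mathfrak d(x)C$, which lies in $IC$ and is killed by $\omega'$.

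Hence $\omega'\psi=\omega$ and $\psi(c_{jl})\in IC$. It follows that $f(\psi(y))=0$. The map $Y\mapsto\psi(y)$ makes $C$ a cover.

**Step 3: if $d\in\mathfrak m$, $B_d$ is smooth, and $B/d^NB$ is covered over $A/d^NA$ for all $N\ge1$, then $B$ is covered.** Replace $d$ by a power that is stable in $A$, and hence in every flat $A$-algebra. Take $N$ from Lemma 2. Take $D,y$ from Lemma 6 for $I=(d^N)$. Lemma 2, applied to $Y\mapsto y\bmod d^N$, gives the cover.

**Step 4: the case $\mathfrak a=0$.** Steps 1 and 2 handle Artinian rings. By Step 2, we may now assume that $A$ is reduced of dimension one. Its normalization $\tilde A$ is finite. Choose a nonzerodivisor $d\in\mathfrak m$ with $d\tilde A\subset A$. Then $A_d$ is a product of fields of characteristic zero.

Take $\tilde B$ from Lemma 3, with $B$-algebra generators $z_i$. Let $B_2\subset\tilde B$ be the $B$-subalgebra generated by the $dz_i$. Then $(B_2)_d=\tilde B_d$ is smooth. Since every $A/d^NA$ is Artinian, Step 3 shows that $B_2$ is covered.

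It remains to extend each $v\colon B\to R$ to $B_2$. Put $\tilde R=R\otimes_A\tilde A$. By flatness,
$$d\tilde R\subset R\subset\tilde R,$$
and $d$ is a nonzerodivisor in $\tilde R$. The ring $\tilde R$ is regular, because $\tilde A$ and the map $\tilde A\to\tilde R$ are regular. It is also semilocal of dimension one. Thus it is a finite product of principal ideal domains. By Lemma 3, $v$ extends to a map $\tilde B\to\tilde R$. This map sends $B_2$ into $R$.

**Step 5: the general case.** Write $\mathfrak a=(a_1,\dots,a_r)$. Every $v$ in the theorem extends to
$$B'=B[U_{ij}]\Big/\Big(a_i-\sum_jh_jU_{ij}\ :\ 1\le i\le r\Big).$$
Each $B'_{a_i}$ is smooth over $A$. Applying Step 3 to $a_1,\dots,a_r$ in turn reduces the claim that $B'$ is covered to the base rings $A/(a_1^{N_1},\dots,a_r^{N_r})$. Step 4 applies to these rings. ∎

## 6. Proof of Theorem C

Put $\Phi=Y_0^4+\dots+Y_3^4$, and let $W\subset\mathbb P^3_{\mathbb C}$ be the K3 surface $\Phi=0$. The Jacobian criterion gives $H_{B/A}=(Y_0,\dots,Y_3,x_3,\dots,x_n)$.

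Let $\Sigma\subset W$ be an integral rational curve of degree $e$. Its normalization is given by binary forms $\gamma_0,\dots,\gamma_3\in\mathbb C[x_1,x_2]$ of degree $e$, with no common zero on $\mathbb P^1$ and with $\Phi(\gamma)=0$. Define
$$v_\Sigma(Y)=\gamma,\qquad v_\Sigma(Z)=0.$$
Then $v_\Sigma\equiv v_0\pmod{\mathfrak m_R^e}$, and $v_\Sigma(H_{B/A})R$ is $\mathfrak m_R$-primary. By [CGL], the degree $e$ can be arbitrarily large. So it suffices to bound $e$ for those $v_\Sigma$ that factor through a fixed smooth $A$-algebra $C$.

The ring $C/(x_3,\dots,x_n)$ is a localization of a smooth finite type $\mathbb C$-algebra. Hence there are a smooth affine $\mathbb C$-scheme $X$ of finite type and functions $y_0,\dots,y_3$ on it such that $\Phi(y)=0$ and the following holds. Whenever $v_\Sigma$ factors through $C$, there is a $\mathbb C$-morphism
$$w\colon\operatorname{Spec}\mathbb C[[x_1,x_2]]\to X\qquad\text{with } w^*y=\gamma.$$
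Discard the components of $X$ on which all $y_i$ vanish.

Principalize the ideal $(y)$ by a composite $\sigma\colon\tilde X\to X$ of blow-ups in smooth centres over $V(y)$. Then $[y_0:\dots:y_3]$ extends to a morphism $g\colon\tilde X\to W$. Let $\Gamma\subset X\times W$ be the image of $(\sigma,g)$. It is closed because $\sigma$ is proper.

**The curves in the fibres of $\Gamma$ have bounded degree.** For $p\in X(\mathbb C)$, any two closed points of $\sigma^{-1}(p)$ are joined by a chain of rational curves in that fibre. This follows by induction on the number of blow-ups. The fibres of each blow-up are projective spaces. Moreover, every map from $\mathbb P^1$ lifts through it: use properness if the image is not in the centre, and a section of a projective bundle if it is.

Thus $\Gamma_p=g(\sigma^{-1}(p))$ is rationally chain connected. A complex K3 surface is not covered by rational curves, so $\Gamma_p\ne W$.

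Define $\Gamma$ in $X\times\mathbb P^3$ by finitely many forms, of degree at most $\delta$. At each $p$, one of these forms does not vanish identically on $W$. By Bézout's theorem, every integral curve in $\Gamma_p$ has degree at most $4\delta$.

**Each $\Sigma$ that occurs lies in a fibre.** Given $w$, let $p$ be the image of the closed point. Let $O$ be the valuation ring of the order valuation on $\mathbb C[[x_1,x_2]]$. Its residue field is $\mathbb C(x_2/x_1)$.

The induced map $\operatorname{Spec}O\to X$ sends the closed point to $p$ and the generic point outside $V(y)$. By properness it lifts to $\tilde X$. The composite of this lift with $g$ is
$$[\gamma_0(1,x_2/x_1):\dots:\gamma_3(1,x_2/x_1)],$$
since the two maps agree at the generic point. So the closed point maps to the generic point of $\Sigma$. Hence $\Sigma\subset\Gamma_p$, and $e\le4\delta$. ∎

## 7. Effectivity and scope

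The input consists of polynomial data with coefficients in an explicitly given finitely generated extension of $\mathbb Q$. Each construction above is then effective.

* The data of Lemma 1 exist and satisfy decidable ideal membership conditions, so they can be found by enumeration. Lemma 2 is then an explicit formula.
* Lemma 3 uses minimal primes and algorithmic resolution.
* Proposition 4 also uses division by monic polynomials.
* Proposition 5 uses syzygy computations in degrees at most $m+1$.
* The remaining steps use smooth loci, syzygies, annihilators, normalization and elimination. In characteristic zero, the intersection of kernels in Section 5, Step 1 is the nilradical.

To obtain $c$ from the jets of $v$, enumerate pairs $(c,t)$, with $t$ an integer linear combination of fixed generators of $\mathfrak m_R$, and test the right side of (1). As in [PP1], this requires that one can compute with the coefficients of the jets. If $\dim R/v(H)R\le1$, some such $t$ avoids the finitely many non-maximal minimal primes of $v(H)R$. Hence the search stops exactly when $\dim R/v(H)R\le1$.

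As in [KoPP], the output is the map $B\to C$. We prove that the second map $C\to R$ exists; we do not claim that finite jets determine it. No efficiency bound is claimed.

In equal characteristic $p$, the results here cover only zero-dimensional loci, through Theorem B. The one-dimensional case uses resolution of singularities.
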